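\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{propo}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{assu}[theo]{Assumption}
\newtheorem{ex}[theo]{Example}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\def\bbZ{\mathbb{Z}}
\def\bbC{\mathbb{C}}
\def\bbS{\mathbb{S}}
\def\AAA{\mathfrak{A}}
\def\R{\mathcal{R}}
\def\Rh{\widehat{\mathcal{R}}}
\def\N{\mathcal{N}}
\def\P{\mathcal{P}}
\def\I{\mathcal{I}}
\def\cc{\mathrm{c}}
\def\id{\mathrm{id}}
\def\Hom{\mathrm{Hom}}
\def\End{\mathrm{End}}
\def\vt{\mathbin{\overline{\otimes}}}

\title{Dislocation sectors and a Lieb--Schultz--Mattis theorem for anyons}
\author{Claude}
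\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent This paper proves that a projective on-site symmetry forces a translation invariant two-dimensional spin system to have anyons. We consider pure states on $\bbZ^2$ which satisfy approximate Haag duality and the split property for cones and have finite two-cone index. Suppose that such a state is invariant under translations and under an arbitrary group $G$, acting on each site by unitary or antiunitary operators with projective class $\lambda$. It is shown that the order of $\lambda$ divides the number of irreducible superselection sectors fixed by any given primitive translation. This includes finite groups and time reversal, for which adiabatic flux insertion is not available, and no Hamiltonian is needed. If the state is a gapped $SO(3)$-invariant ground state with half-integer spin per site, we show moreover that some irreducible sector has half-integer spin, i.e.\ that spinons exist. The proofs construct the superselection sectors of a lattice dislocation, count them, and exploit that a climbing dislocation sheds exactly one spin.
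\end{abstract}

\tableofcontents

\section{Introduction and summary}
Two-dimensional quantum spin systems can support anyons, i.e.\ excitations which no local operator creates and which may carry fractions of the microscopic quantum numbers. In the operator algebraic approach, an anyon is a representation of the quasi-local algebra that agrees with the vacuum outside of any cone. Under Haag duality, or an approximate form of it, these superselection sectors form a braided monoidal category \cite{Ogata}. Benini, Carmona, Naaijkens and Schenkel \cite{BCNS} traced this structure back to the geometry of the circle at infinity, and they asked what can be learned from the holonomy around this circle.

These results describe the structure of the sectors, but they allow the vacuum to be the only one. Explicit non-trivial sectors come mostly from solvable models and their phases. Physicists expect a much more general mechanism. A magnet with half-integer spin per unit cell which is gapped and breaks no symmetry should always have anyons, and one of them, the \textit{spinon}, should have half-integer spin. This expectation is a main reason to search for spin liquids in Mott insulators.

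It goes back to the theorem of Lieb, Schultz and Mattis \cite{LSM} for spin chains, which is now known for general symmetry groups \cite{OTT,KSanomaly}. In two dimensions, Oshikawa's argument \cite{Oshikawa} and the theorems in \cite{Hastings,NS,BBDF} constrain the low-lying spectrum on a torus. In infinite volume, a sector associated with a flux quantum is constructed in \cite{KSHall,BCFO}. All of these two-dimensional results insert flux adiabatically, so they need a continuous symmetry. For finite groups and time reversal there are physical arguments \cite{WPVZ,YaoOshikawa}, and the constraints on the anyons, including the existence of spinons, were predicted in \cite{ZV,CZBVB}. To the best of our knowledge, it has not been proven that a discrete symmetry forces anyons, nor that spinons exist.

The main result of this paper proves both statements for \textit{regular} states. These are the pure states whose cone algebras satisfy approximate Haag duality and the split property and have finite two-cone index, see Definition \ref{def:regular}. They are the lattice analogs of completely rational conformal nets \cite{KLM,NaaijkensIndex}. Let a regular state be invariant under translations and under a group $G$ which acts on each site with projective class $\lambda\in H^2(G,U(1))$. For a primitive vector $v\in\bbZ^2$, let $n_v$ be the number of anyon types, including the vacuum, that are fixed by the translation by $v$. Theorem \ref{theo:LSM} states that $n_v$ is finite and
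\begin{equation}\label{eqn:main}
n_v\,\lambda\,=\,0\quad\text{in }H^2(G,U(1))~.
\end{equation}
Hence $\lambda\neq0$ forces a non-trivial anyon. For example, one Kramers doublet per site makes $n_v$ even. Theorem \ref{theo:spinon} adds that a spinon exists if the state is a gapped $SO(3)$-invariant ground state with half-integer spin per site. Regularity is a hypothesis of both theorems, and we do not derive it from a spectral gap.

The proof uses a holonomy around the circle at infinity, namely that of a dislocation. We ask for representations which look like the vacuum in every cone, but return translated by one lattice spacing after a full turn. When a dislocation climbs by one row, it loses one site, which shifts its projective class by $\lambda$. On the other hand, climbing only permutes the finitely many dislocation sectors. Comparing these two facts gives \eqref{eqn:main}, once the sectors have been counted. Treating translations as a symmetry with defects is an idea from the physics literature \cite{CZBVB}. Defects have been constructed in the setting of cones for on-site symmetries in \cite{KVW}, and for permutations of copies of an invertible state in \cite{Sopenko}. Our task is to construct and count them for a general regular state, which may have non-Abelian anyons.

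The paper is organized as follows. Section \ref{sec:prelim} introduces regular representations and shows that their index does not depend on the cones. In Section \ref{sec:gluing}, we glue two regular representations which agree away from two directions. We prove that glued representations exist and are completely reducible, and that each irreducible one occurs exactly once in a certain bimodule, see Theorem \ref{theo:decomposition}. This adapts the two-interval analysis of Kawahigashi, Longo and M\"uger \cite{KLM} to a twisted setting without conformal symmetry. Section \ref{sec:lattice} specializes to dislocations. They are counted in Subsection \ref{subsec:count}, and the two main theorems are proven in Subsections \ref{subsec:LSM} and \ref{subsec:spinon}.

\section{\label{sec:prelim}Preliminaries}

\subsection{Cone algebras and superselection sectors}
We place a copy of $\mathrm{Mat}_d(\bbC)$, with $d\geq2$, at each site of $\bbZ^2$. The $C^\ast$-algebra of a subset $X\subseteq\bbZ^2$ is denoted by $\AAA(X)$, and $\AAA:=\AAA(\bbZ^2)$. All representations act on non-zero separable Hilbert spaces. We write $\pi\approx_X\pi'$ if the restrictions of $\pi$ and $\pi'$ to $\AAA(X)$ are quasi-equivalent.

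An \textit{arc} is a half-open interval $[p,q)\subset\bbS^1$ of length strictly between $0$ and $2\pi$. We identify it with the \textit{cone} of all sites whose direction lies in it, where the origin is given the direction of $e_1=(1,0)$. We write $I\Subset J$ if the closure of the arc $I$ lies in the interior of $J$. Two arcs are \textit{separated} if their closures are disjoint. For a separated pair $(A,C)$, the letters $B$ and $D$ always denote the two arcs between $A$ and $C$.

Given an irreducible representation $(H,\pi_0)$, we define the factors
\[
\R(X):=\pi_0(\AAA(X))''\ \subseteq\ \Rh(X):=\R(X^\cc)'~.
\]
Each separated pair $(A,C)$ gives an inclusion with trivial relative commutant,
\begin{equation}\label{eqn:twocone}
\P(A,C):=\Rh(A)\vee\Rh(C)\ \subseteq\ \N(A,C):=\R(B\cup D)'~.
\end{equation}

\begin{defi}\label{def:regular}
An irreducible representation $\pi_0$ is \textit{regular} if it has the following properties:
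\begin{itemize}
\item[(1)] Approximate Haag duality: $\Rh(I)\subseteq\R(J)$ for all $I\Subset J$.
\item[(2)] Split property: For separated arcs $I$ and $J$, multiplication extends to an isomorphism $\R(I)\vt\R(J)\cong\R(I\cup J)$.
\item[(3)] Finite index: For some separated pair, the inclusion \eqref{eqn:twocone} has a normal conditional expectation of finite index.
\end{itemize}
A pure state is regular if its GNS representation is.
\end{defi}

Property (1) is equivalent to the approximate Haag duality of \cite{Ogata} by \cite[Theorem 2.5]{AHD}. By (1) and (2) we have $\P(A,C)\cong\Rh(A)\vt\Rh(C)$, so \eqref{eqn:twocone} is an inclusion of factors.

\begin{rem}\label{rem:finite}
A finite set of sites splits off as a matrix tensor factor from all of these algebras. Hence changing $X$ by finitely many sites affects neither the relation $\approx_X$ nor the equality $\Rh(X)=\R(X)$. Finite changes of $X$ and $Y$ also preserve an inclusion $\R(X)'\subseteq\R(Y)$, provided that $X\cup Y$ remains all of $\bbZ^2$. They preserve an isomorphism as in (2), provided that the two sets remain disjoint.
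\end{rem}

We use the following facts, for $\pi_0$ regular.
\begin{itemize}
\item[(F1)] For $I\Subset J$ there is a type I factor $F$ with $\R(I)\subseteq F\subseteq\R(J)$. Indeed, $\R(I)$ and $\R(J)'$ generate their tensor product, and every separable module over a tensor product of factors is a tensor product of modules, cf.\ \cite{DL}. In particular, all cone algebras are infinite factors.
\item[(F2)] Two quasi-equivalent factor representations with infinite commutants are unitarily equivalent.
\item[(F3)] For von Neumann algebras $Y_i\subseteq M_i$, the relative commutant of $Y_1\vt Y_2$ in $M_1\vt M_2$ is $(Y_1'\cap M_1)\vt(Y_2'\cap M_2)$.
\item[(F4)] Among the cones with a given central direction, all but countably many satisfy exact Haag duality $\Rh(I)=\R(I)$, see \cite[Theorem 2.5]{AHD}.
\end{itemize}

\begin{defi}
A \textit{superselection sector} of $\pi_0$ is a representation $\rho$ with $\rho\approx_I\pi_0$ for every cone $I$. An \textit{anyon type} is a unitary equivalence class of irreducible sectors. The vacuum $\pi_0$ counts as an anyon type.
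\end{defi}

By (F1), (F2) and Remark \ref{rem:finite}, this is the usual superselection criterion used in \cite{BCNS,Ogata}: The restrictions of $\rho$ and $\pi_0$ to the complement of any cone, with any apex, are unitarily equivalent.

\subsection{The two-cone index}
Let $E:N\to P$ be a normal conditional expectation between factors, of finite index $\mu$. We recall the following from \cite{Kosaki,BDH}. The map $E-\mu^{-1}\id$ is completely positive, and conversely such an inequality implies that the index is finite. There is a finite \textit{basis} $m_i\in N$ with $x=\sum_im_iE(m_i^\ast x)$ for all $x\in N$, and $\sum_im_im_i^\ast=\mu$. There is an expectation $E':P'\to N'$ of the same index. If $P'\cap N=\bbC$, then $E$ is the only normal conditional expectation from $N$ onto $P$.

\begin{lem}\label{lem:index}
Let $\pi_0$ be regular. Then \eqref{eqn:twocone} has the same finite index $\mu$ for all separated pairs. If $A_1\subseteq A$ and $C_1\subseteq C$, then the expectation for $(A,C)$ restricts to the one for $(A_1,C_1)$, and $\N(A,C)$ is the linear span of $\N(A_1,C_1)\,\P(A,C)$.
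\end{lem}
\begin{proof}
Suppose first that an expectation $E:N\to P$ of finite index restricts to an expectation $N_1\to P_1$ between subfactors. The restriction has finite index, so it has a basis $m_i$. With $e_P$ the Jones projection of $E$, the operator $f=\sum_im_ie_Pm_i^\ast$ is a projection in the basic construction. The dual operator valued weight sends $f$ to the index of the restriction and $1$ to the index of $E$. So restriction does not increase the index. If the indices are equal, then $f=1$, and the $m_i$ form a basis for $E$.

Let $\mu(A,C)$ denote the index of \eqref{eqn:twocone}, set to $\infty$ if there is no normal expectation. Suppose that it is finite. For $x\in\N(A_1,C_1)$, the operator $E(x)$ commutes with $\R(A\setminus A_1)$ and $\R(C\setminus C_1)$, so it lies in $\P(A_1,C_1)$ by (F3). Hence $E$ restricts, and
\begin{equation}\label{eqn:shrink}
\mu(A_1,C_1)\leq\mu(A,C)~.
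\end{equation}
Next let $B_1\Subset B$ and $D_1\Subset D$. Property (1) gives $\N(B_1,D_1)\subseteq\P(A,C)'$ and $\P(B_1,D_1)\subseteq\R(B)\vee\R(D)$. The expectation $E':\P(A,C)'\to\R(B)\vt\R(D)$ maps $\N(B_1,D_1)$ onto $\P(B_1,D_1)$, again by (F3). Hence
\begin{equation}\label{eqn:exchange}
\mu(B_1,D_1)\leq\mu(A,C)~.
\end{equation}

Given another separated pair $(\tilde A,\tilde C)$, choose interior points $a,c$ of $A,C$ and $b,d$ of $\tilde B,\tilde D$, all distinct. Choose two further points $x,y$ which separate $a$ from $c$ and also $b$ from $d$. By \eqref{eqn:shrink} we pass from $(A,C)$ to small arcs around $a,c$. By three applications of \eqref{eqn:exchange} we pass to small arcs around $x,y$, then to small arcs around $b,d$, and then to $(\tilde A,\tilde C)$. So $\mu(\tilde A,\tilde C)\leq\mu(A,C)$, and by symmetry the index is constant. The last claim now follows from the first paragraph.
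\end{proof}

\section{\label{sec:gluing}Superselection sectors with holonomy}
This section develops sector theory for a vacuum which is specified by two charts of the circle at infinity. Objects associated with $\pi_k$ carry the subscript $k$.

\begin{assu}\label{assu:gluing}
We fix two regular representations $(H_1,\pi_1)$ and $(H_2,\pi_2)$ and two distinct directions $a,c\in\bbS^1$. We assume that $\pi_1\approx_I\pi_2$ for every cone $I$ whose closure contains neither $a$ nor $c$.
\end{assu}

\begin{defi}
A representation $\pi$ is \textit{glued} from $\pi_1$ and $\pi_2$ if $\pi\approx_I\pi_1$ for every cone $I$ whose closure does not contain $a$, and $\pi\approx_I\pi_2$ for every cone $I$ whose closure does not contain $c$.
\end{defi}

Direct sums and subrepresentations of glued representations are glued. We call a separated pair $(A,C)$ \textit{admissible} if $a$ and $c$ are interior points of $A$ and $C$, respectively. We call it \textit{good} if, in addition, $A$ and $C$ satisfy exact Haag duality in both $\pi_1$ and $\pi_2$. Good pairs exist by (F4).

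For an admissible pair, the split property gives $\pi_1\approx_{B\cup D}\pi_2$. By (F2), the space
\[
\I(A,C):=\big\{x:H_1\to H_2\ \text{bounded}\,:\,x\,\pi_1(b)=\pi_2(b)\,x\ \text{ for all }b\in\AAA(B\cup D)\big\}
\]
contains a unitary $u$, and $\I(A,C)=u\,\N_1(A,C)$.

\subsection{Existence}
Let $(A,C)$ be admissible, and let $j$ be the natural representation of $\P_1(A,C)\cong\Rh_1(A)\vt\Rh_1(C)$ on $H_1\otimes H_1$. We define $K(A,C)$ as the separated completion of the algebraic tensor product of $\I(A,C)$ and $H_1\otimes H_1$ with respect to
\[
\langle x\otimes\xi,\,y\otimes\eta\rangle:=\big\langle\xi,\,j\big(E_1(x^\ast y)\big)\eta\big\rangle~.
\]
It carries the commuting actions
\begin{equation}\label{eqn:Pi}
\Pi(b)(x\otimes\xi):=\begin{cases}\pi_2(b)x\otimes\xi&\text{for }b\in\AAA(A)\,,\\ x\otimes(\pi_1(b)\otimes1)\xi&\text{for }b\in\AAA(A^\cc)\,.\end{cases}
\end{equation}
The second one is well-defined because $\pi_1(b)\otimes1$ commutes with the image of $j$. Together they define a representation $\Pi$ of $\AAA$.

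\begin{propo}\label{prop:existence}
The equivalence class of $\Pi$ does not depend on $(A,C)$, and $\Pi$ is glued. If $\pi_1=\pi_2$, then $\Pi$ is a superselection sector.
\end{propo}
\begin{proof}
Let $A\subseteq\tilde A$ and $C\subseteq\tilde C$. By Lemma \ref{lem:index}, the inclusion $\I(A,C)\subseteq\I(\tilde A,\tilde C)$ induces a unitary $K(A,C)\to K(\tilde A,\tilde C)$. It evidently intertwines the actions of $\AAA(A)$ and of $\AAA(\tilde A^\cc)$. For $b\in\AAA(\tilde A\setminus A)$ and $x\in\I(A,C)$, we have in $K(\tilde A,\tilde C)$ that
\[
\pi_2(b)x\otimes\xi=x\,\pi_1(b)\otimes\xi=x\otimes(\pi_1(b)\otimes1)\xi~,
\]
so it intertwines the remaining operators too. Any two admissible pairs contain a common smaller one, which proves independence.

From \eqref{eqn:Pi} and the normality of $E_1$ we read off $\Pi\approx_{A^\cc}\pi_1$ and $\Pi\approx_A\pi_2$. The arc $A$ can be an arbitrarily small neighborhood of $a$, or the complement of an arbitrarily small neighborhood of $c$. Hence $\Pi$ is glued.

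If $\pi_1=\pi_2$, the construction applies to all separated pairs. Any two of them are connected by a zig-zag of inclusions, so $\Pi\approx_{A^\cc}\pi_1$ for every arc $A$.
\end{proof}

\subsection{Complete reducibility}
\begin{propo}\label{prop:reducible}
Every glued representation is a direct sum of irreducible ones. The number of equivalence classes of irreducible glued representations is at most the index $\mu$ of $\pi_2$.
\end{propo}
\begin{proof}
Fix a good pair $(A,C)$ and let $\pi$ be glued. By (F2) we may realize $\pi$ on $H_2$ such that $\pi=\pi_2$ on $\AAA(C^\cc)$. Then $\pi(\AAA(C))\subseteq\R_2(C)$. Consider
\[
Z:=\pi(\AAA)'=\R_2(C)\cap\pi(\AAA(C))'~,\qquad X:=\pi(\AAA(A^\cc))'=\N_2(A,C)\cap\pi(\AAA(C))'~.
\]
The algebra $X$ is a factor because $\pi\approx_{A^\cc}\pi_1$. By (F3), the expectation $E_2$ onto $\R_2(A)\vt\R_2(C)$ restricts to an expectation of $X$ onto $\R_2(A)\vt Z$.

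Let $z_1,\dots,z_k$ be orthogonal non-zero central projections of $Z$. Choose matrix units $e_{ij}\in X$ with $0\neq e_{ii}\leq z_i$. Then $E_2(e_{ij})=0$ for $i\neq j$, so the projection $f=k^{-1}\sum_{i,j}e_{ij}$ satisfies $\mu^{-1}f\leq E_2(f)\leq k^{-1}$. Hence $k\leq\mu$. This bounds the number of irreducible classes, and it reduces the first claim to the case where $Z$ is a factor.

In this case we must show that the factor $M:=\pi(\AAA)''$ has type I. Applying (F1) in the two charts gives type I factors $F_1,F_2\subseteq M$ with $\pi(\AAA(A^\cc))\subseteq F_1$ and $\R_2(A)\subseteq F_2$. Write $M=F_1\vt L$ with $L=F_1'\cap M$, and let $\Psi:M\to L$ be the slice map of a normal state on $F_1$. The algebra $L$ lies in $X$ and commutes with $Z$. Hence $E_2(L)\subseteq\R_2(A)\subseteq F_2$.

Represent $L$ in standard form, with commutant $L'$ and a cyclic and separating unit vector $\xi$. The state $x\otimes y\mapsto\langle\xi,\Psi(x)y\,\xi\rangle$ on the algebraic tensor product of $F_2$ and $L'$ is separately normal. Since $F_2$ has type I, it extends to a normal state on $F_2\vt L'$. Composing with $E_2\otimes\id$ gives a normal state on $L\vt L'$. Because $\Psi E_2-\mu^{-1}\id$ is completely positive on $L$, this state dominates $\mu^{-1}$ times the state
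\[
x\otimes y\longmapsto\langle\xi,xy\,\xi\rangle~.
\]
The latter is therefore normal on $L\vt L'$. Its GNS representation is irreducible, so $L\vt L'$ has type I. It follows that $L$ and $M$ have type I.
\end{proof}

\subsection{The two-cone bimodule}
Fix a good pair $(A,C)$. We identify $H_1=H_2=:H$ by a unitary in $\I(A,C)$, taking the identity if $\pi_1=\pi_2$. Then $\pi_1=\pi_2$ on $\AAA(B\cup D)$, and the factor $\N:=\N_1(A,C)=\N_2(A,C)$ has the two subfactors $\P_k=\R_k(A)\vt\R_k(C)$ of finite index.

Let $\pi$ be irreducible and glued. By (F2) it has two copies $\pi^A$ and $\pi^C$ on $H$, with $\pi^A=\pi_1$ on $\AAA(A^\cc)$ and $\pi^C=\pi_2$ on $\AAA(C^\cc)$. Haag duality yields normal homomorphisms
\begin{align*}
\phi_\pi&:\R_2(A)\to\R_1(A)~,\quad\pi_2(b)\mapsto\pi^A(b)~,\\
\psi_\pi&:\R_1(C)\to\R_2(C)~,\quad\pi_1(b)\mapsto\pi^C(b)~.
\end{align*}
A unitary $v_\pi$ from $\pi^A$ to $\pi^C$, i.e.\ a charge transporter, lies in $\N$ and satisfies
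\begin{equation}\label{eqn:transporter}
v_\pi\,\phi_\pi(y)=y\,v_\pi~,\qquad v_\pi\,z=\psi_\pi(z)\,v_\pi~,
\end{equation}
for $y\in\R_2(A)$ and $z\in\R_1(C)$. We define the $\R_2(A)$-$\R_1(A)$-bimodule $X_\pi$ and the $\R_2(C)$-$\R_1(C)$-bimodule $Y_\pi$ by
\[
X_\pi:={}_{\phi_\pi}L^2(\R_1(A))~,\qquad Y_\pi:=L^2(\R_2(C))_{\psi_\pi}~.
\]
By Haag duality, bimodule maps $X_\pi\to X_{\pi'}$ are the same as intertwiners $\pi^A\to\pi'^A$, and similarly for $Y$. So $X_\pi$ and $Y_\pi$ are irreducible, and each of them determines the class of $\pi$.

\begin{theo}\label{theo:decomposition}
There is an isomorphism of $\P_2$-$\P_1$-bimodules
\[
L^2(\N)\,\cong\,\bigoplus_{[\pi]}X_\pi\otimes Y_\pi~,
\]
where the sum runs over all classes of irreducible glued representations. If $\pi_1=\pi_2$, then $\N$ is generated by $\P_1$ and the transporters $v_\pi$.
\end{theo}
\begin{proof}
The relative tensor product with $H$ over $\R_1(A)$ turns an $\R_2(A)$-$\R_1(A)$-bimodule into a representation of $\AAA$. This functor is fully faithful and sends $X_\pi$ to $\pi$. The space $K(A,C)$ is the relative tensor product of $L^2(\N)$ with $H\otimes H$ over $\P_1$, and $\R_1(C)$ acts standardly on $H$. So the functor sends $L^2(\N)$ to $\Pi$. By Propositions \ref{prop:existence} and \ref{prop:reducible}, $L^2(\N)$ is therefore the direct sum of its $X_\pi$-isotypic components. Each of them has the form $X_\pi\otimes Y$, for a possibly zero $\R_2(C)$-$\R_1(C)$-bimodule $Y$.

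Let us determine $Y$. Since the index is finite, the right $\P_1$-module maps $L^2(\P_1)\to L^2(\N)$ are exactly the left multiplications by elements $x\in\N$. As $X_\pi$ is irreducible, the right $\R_1(C)$-module maps $L^2(\R_1(C))\to Y$ thus correspond to those $x\in\N$ with
\[
y\,x=x\,\phi_\pi(y)\quad\text{for all }y\in\R_2(A)~.
\]
By \eqref{eqn:transporter}, this says that $xv_\pi^\ast\in\N$ commutes with $\R_2(A)$. By Haag duality it is equivalent to $x\in\R_2(C)\,v_\pi$.

So the space of these module maps is $\R_2(C)$. The right action of $\R_1(C)$ on it is given by $\psi_\pi$, and the $\R_1(C)$-valued inner product is $\theta(z^\ast z')$, where $\theta(z):=E_1(v_\pi^\ast z\,v_\pi)$. The map $\psi_\pi\theta$ is a faithful normal conditional expectation of $\R_2(C)$ onto the image of $\psi_\pi$. Hence $Y\cong Y_\pi$.

If $\pi_1=\pi_2$, the von Neumann algebra generated by $\P_1$ and the $v_\pi$ is a weakly closed right $\P_1$-submodule of $\N$. We have just seen that its orthogonal complement is zero. Since $\N$ is a finitely generated projective $\P_1$-module, its weakly closed submodules are complemented, so this algebra is $\N$.
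\end{proof}

\begin{cor}\label{cor:untwisted}
If $\pi_1=\pi_2$, the classes of irreducible glued representations are exactly the anyon types. In particular, a regular representation has at most $\mu$ anyon types.
\end{cor}
\begin{proof}
Every sector is glued. Conversely, every irreducible glued representation occurs in $\Pi$ by the proof of Theorem \ref{theo:decomposition}, and $\Pi$ is a sector by Proposition \ref{prop:existence}.
\end{proof}

\begin{rem}
For $\pi_1=\pi_2$, Theorem \ref{theo:decomposition} is the lattice form of the description of the two-interval inclusion in \cite{KLM}. A bound on the number of lattice sectors by the index is due to Naaijkens \cite{NaaijkensIndex}. The results below need the case $\pi_1\neq\pi_2$.
\end{rem}

\section{\label{sec:lattice}Symmetric quantum systems on the lattice $\bbZ^2$}
From now on, $(H,\pi_0,\Omega)$ is the GNS representation of a regular translation invariant pure state $\omega$. An injective map $\bbZ^2\to\bbZ^2$ induces an endomorphism of $\AAA$ by relabeling sites, and we denote both by the same symbol. Let $T$ be the translation by $e_1$.

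\subsection{\label{subsec:count}Dislocation sectors}
Consider the bijection which slides the upper half-plane by one step,
\[
\vartheta(x):=\begin{cases}x+e_1&\text{if }x_2\geq1\,,\\ x&\text{if }x_2\leq0\,.\end{cases}
\]
We set $\pi_1:=\pi_0$ and $\pi_2:=\pi_0\vartheta$, and we take for $a$ and $c$ the directions of $e_1$ and $-e_1$.

\begin{lem}
These data satisfy Assumption \ref{assu:gluing}. The sectors of $\pi_2$ are the representations $\rho\vartheta$, where $\rho$ is a sector of $\pi_0$.
\end{lem}
\begin{proof}
If $I\Subset J$, then $\vartheta^{\pm1}(I)\subseteq J$ up to finitely many sites. By Remark \ref{rem:finite}, this gives properties (1) and (2) of Definition \ref{def:regular} for $\pi_2$, as well as the claim about sectors. For property (3), choose $A$, $B$ and $C$ in the open lower half-plane. Then $\vartheta$ maps each of $A,B,C,D$ onto itself, so $\pi_1$ and $\pi_2$ define the same inclusion \eqref{eqn:twocone}. Finally, on a cone whose closure avoids $a$ and $c$, the map $\vartheta$ equals $T$ or the identity, and $\pi_0T\cong\pi_0$.
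\end{proof}

\begin{defi}
A \textit{dislocation sector} is an equivalence class of irreducible representations glued from $\pi_0$ and $\pi_0\vartheta$.
\end{defi}

Such a representation is a vacuum in the western chart and in the eastern chart. The two charts are identified by the identity in the south and by $T$ in the north. Dislocation sectors exist by Propositions \ref{prop:existence} and \ref{prop:reducible}.

\begin{propo}\label{prop:count}
The number of dislocation sectors equals the number of anyon types $\rho$ with $\rho T\cong\rho$.
\end{propo}
\begin{proof}
Take $A$ and $C$ centered at $a$ and $c$, with equal opening angles. By (F4) we can choose this angle such that $A,B,C,D$ all satisfy exact Haag duality in both $\pi_1$ and $\pi_2$. We use the identifications of Theorem \ref{theo:decomposition}. By that theorem and Frobenius reciprocity, the number $n$ of dislocation sectors is
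\begin{align*}
n&=\dim\End_{\P_2\text{-}\P_1}\big(L^2(\N)\big)\\
&=\dim\Hom_{\N\text{-}\N}\big(L^2(\N)\boxtimes_{\P_1}L^2(\N),\,L^2(\N)\boxtimes_{\P_2}L^2(\N)\big)~,
\end{align*}
where $\boxtimes$ denotes the relative tensor product. The bimodule $L^2(\N)\boxtimes_{\P_k}L^2(\N)$ is the standard form of the basic construction of $\P_k\subseteq\N$. Both $\N$ and $\N'$ are infinite factors, so $\N$ acts standardly on $H$. Its modular conjugation maps this basic construction onto $\P_k'$, and it maps $\N$ onto $\N'=\R(B)\vt\R(D)$. Hence
\begin{equation}\label{eqn:rotated}
n=\dim\Hom_{\N'\text{-}\N'}\big(L^2(\P_1'),\,L^2(\P_2')\big)~.
\end{equation}

Now $\N'\subseteq\P_k'$ is the two-cone inclusion of $\pi_k$ for the pair $(B,D)$. We apply Theorem \ref{theo:decomposition} and Corollary \ref{cor:untwisted} to $\pi_k$ glued to itself along this pair. This gives
\[
L^2(\P_1')\cong\bigoplus_{[\rho]}X^1_\rho\otimes Y^1_\rho~,\qquad L^2(\P_2')\cong\bigoplus_{[\rho]}X^2_{\rho\vartheta}\otimes Y^2_{\rho\vartheta}~,
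\]
with both sums over the anyon types of $\pi_0$. Here the $X$'s are bimodules over $\R(B)$ and the $Y$'s are bimodules over $\R(D)$.

To compare them, realize $\rho$ on $H$ such that $\rho=\pi_0$ outside of $T(B)=\vartheta(B)$. Then $\rho\vartheta=\pi_0\vartheta$ and $\rho T=\pi_0T$ on $\AAA(B^\cc)$. On $\AAA(B)$ we have $\rho\vartheta=\rho T$ and $\pi_0\vartheta=\pi_0T$. So the sector $\rho\vartheta$ of $\pi_0\vartheta$ and the sector $\rho T$ of $\pi_0T\cong\pi_0$ define the same endomorphism of $\R(B)$. This means $X^2_{\rho\vartheta}\cong X^1_{\rho T}$. Since $\vartheta$ is the identity on $D$, the same argument gives $Y^2_{\rho\vartheta}\cong Y^1_\rho$. The $X$'s and the $Y$'s are irreducible and determine their sectors, so \eqref{eqn:rotated} counts the classes $[\rho]$ with $\rho T\cong\rho$.
\end{proof}

\begin{rem}
For a symmetry of a modular category, it is known that the number of defects equals the number of invariant anyon types \cite{BBCW}. Proposition \ref{prop:count} is a microscopic version of this fixed point formula for a lattice translation.
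\end{rem}

\subsection{\label{subsec:LSM}The Lieb--Schultz--Mattis theorem}
Let $G$ be any group, and let $g\mapsto u(g)$ be a projective representation of $G$ on $\bbC^d$ by unitary or antiunitary operators. Its multiplier defines a class $\lambda\in H^2(G,U(1))$. Here $G$ is regarded as discrete, its antiunitary elements act on $U(1)$ by complex conjugation, and we write the cohomology group additively. Applying $u(g)$ at every site defines a linear or antilinear automorphism $\alpha_g$ of $\AAA$. We say that $\omega$ is \textit{$G$-invariant} if $\omega\alpha_g=\omega$ for the unitary elements and $\omega\alpha_g=\overline\omega$ for the antiunitary ones.

The climb of a dislocation by one row is described by the injective map
\[
\kappa(x):=\begin{cases}x-e_2+e_1&\text{if }x_2=1\text{ and }x_1\geq1\,,\\ x-e_2&\text{otherwise}\,.\end{cases}
\]
Its image misses exactly one site, namely $(1,0)$. Hence $\AAA=\kappa(\AAA)\otimes\mathrm{Mat}_d(\bbC)$. Every irreducible representation $(K,\pi)$ of $\AAA$ decomposes accordingly as
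\begin{equation}\label{eqn:climb}
K=K'\otimes\bbC^d~,\qquad\pi\kappa=\pi'\otimes1~,
\end{equation}
with $\pi'$ irreducible.

\begin{lem}\label{lem:climb}
The assignment $\pi\mapsto\pi'$ permutes the dislocation sectors.
\end{lem}
\begin{proof}
Let $S$ be the translation by $-e_2$. From the definitions one checks that
\[
\kappa=S\ \text{ outside of }\{x_2=1,\,x_1\geq1\}~,\qquad\vartheta\kappa=S\vartheta\ \text{ outside of }\{x_2=1,\,x_1\leq0\}~.
\]
A cone $I$ whose closure avoids $a$ meets the first half-line in a finite set. Moreover, $\kappa(I)$ lies in a slightly larger such cone, up to finitely many sites. For a dislocation sector $\pi$ we therefore obtain $\pi\kappa\approx_I\pi_0\kappa\approx_I\pi_0S\cong\pi_0$. If the closure of $I$ avoids $c$, we obtain in the same way $\pi\kappa\approx_I\pi_0\vartheta\kappa\approx_I\pi_0S\vartheta\cong\pi_0\vartheta$. So $\pi'$ is glued. The class of $\pi'$ determines that of $\pi$, and there are only finitely many dislocation sectors.
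\end{proof}

\begin{theo}\label{theo:LSM}
Let $\omega$ be a regular pure state which is translation invariant and $G$-invariant. For a primitive vector $v\in\bbZ^2$, let $n_v$ be the number of anyon types fixed by the translation by $v$. Then $n_v$ is finite and
\[
n_v\,\lambda=0\quad\text{in }H^2(G,U(1))~.
\]
In particular, if $\lambda\neq0$, there is an irreducible superselection sector which is inequivalent to the vacuum and invariant under this translation.
\end{theo}
\begin{proof}
The group $SL_2(\bbZ)$ maps cones to cones, up to the site at the origin, so it preserves regularity and sectors. We may thus assume $v=e_1$. By Proposition \ref{prop:count} there are $n:=n_v$ dislocation sectors. Choose representatives $(K_i,\sigma_i)$ for $i=1,\dots,n$.

The automorphisms $\alpha_g$ preserve each cone, commute with $\vartheta$ and preserve the class of $\pi_0$. Hence $G$ permutes the dislocation sectors. This means that there are unitary or antiunitary operators $w_i(g):K_i\to K_{gi}$, unique up to phases, with
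\[
w_i(g)\,\sigma_i(b)\,w_i(g)^\ast=\sigma_{gi}(\alpha_g(b))\quad\text{for all }b\in\AAA~.
\]
Their tensor product, followed by the reordering of the factors, is a projective representation $w$ of $G$ on $K_1\otimes\cdots\otimes K_n$. Its class $\chi\in H^2(G,U(1))$ depends neither on the representatives nor on their order.

Now decompose $K_i=K_i'\otimes\bbC^d$ as in \eqref{eqn:climb}. Since $\alpha_g$ acts on the second factor by $u(g)$ and commutes with $\kappa$, we have
\begin{equation}\label{eqn:wfactor}
w_i(g)=w_i'(g)\otimes u(g)~,
\end{equation}
where $w_i'(g)$ implements $\alpha_g$ between $\sigma_i'$ and $\sigma_{gi}'$. Hence $w(g)=w'(g)\otimes p(g)\,u(g)^{\otimes n}$, where $p(g)$ permutes the factors of $(\bbC^d)^{\otimes n}$. The operators $p(g)$ form a linear representation which commutes with all $u(h)^{\otimes n}$. So $\chi=\chi'+n\lambda$, where $\chi'$ is the class of $w'$.

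By Lemma \ref{lem:climb}, the $\sigma_i'$ are again a complete set of representatives of the dislocation sectors. Therefore $\chi'=\chi$, and $n\lambda=0$.
\end{proof}

\begin{cor}\label{cor:even}
Let $\omega$ be regular and translation invariant, with half-integer spin per site. If $\omega$ is invariant under time reversal, or under the group $\bbZ_2\times\bbZ_2$ of half-turns about the three spin axes, then every $n_v$ is even. If instead each site carries the fundamental representation of $SU(N)$ and $\omega$ is $SU(N)$-invariant, then $N$ divides every $n_v$.
\end{cor}
\begin{proof}
In the first two cases $\lambda$ has order $2$. In the last case we take for $G$ the subgroup $\bbZ_N\times\bbZ_N\subset PSU(N)$ generated by the clock and shift matrices, for which $\lambda$ has order $N$.
\end{proof}

\begin{ex}
Wen's plaquette model \cite{Wen} has one spin-$\frac12$ per site and is invariant under translations, time reversal and $\bbZ_2\times\bbZ_2$. An on-site change of basis turns it into the toric code, for which Haag duality, the split property and the index $\mu=4$ are established in \cite{NaaijkensHaag,NaaijkensIndex}. The translation by $e_1$ exchanges the anyons $e$ and $m$, and it fixes the vacuum and the fermion. So $n_{e_1}=2$, the smallest value that Corollary \ref{cor:even} allows.
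\end{ex}

\begin{rem}
Theorem \ref{theo:LSM} also says something without the hypothesis of finite index. Suppose that $\lambda\neq0$ and that a symmetric pure state satisfies approximate Haag duality and the split property. Then the inclusion \eqref{eqn:twocone} is proper for every separated pair, since otherwise the state would be regular with $\mu=1$. On the other hand, the condition $n_v\lambda=0$ is not expected to be sufficient for the existence of a symmetric state with given anyons, see the finer constraints predicted in \cite{ZV,CZBVB}.
\end{rem}

\subsection{\label{subsec:spinon}Spinons}
In this last subsection $G=SO(3)$, and $\bbC^d$ carries a representation of $SU(2)$ in which $-1$ acts as $-1$.

\begin{assu}\label{assu:gap}
The regular state $\omega$ is translation invariant and $SO(3)$-invariant. It is a ground state of a translation invariant finite-range interaction $\sum_x\Phi_x$ with $SO(3)$-invariant terms. The GNS Hamiltonian has kernel $\bbC\Omega$ and a spectral gap $\gamma>0$.
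\end{assu}

Since $SO(3)$ has no proper subgroup of finite index, it fixes every anyon type and every dislocation sector. Each such representation $\pi$ thus carries a projective representation $w$ of $SO(3)$, which is Borel, hence continuous, and lifts to $SU(2)$. Let $r(s)$ be the rotation by the angle $2\pi s$ about the third axis. Let $g:=r(\frac12)$, and let $h$ be the half-turn about the first axis. The sign
\[
\varepsilon(\pi):=w(g)\,w(h)\,w(g)^\ast\,w(h)^\ast\in\{\pm1\}
\]
equals $-1$ precisely if $\pi$ has half-integer spin. The vacuum has $\varepsilon(\pi_0)=1$. We denote by $U_h$ the unitary which implements $\alpha_h$ in $\pi_0$ and fixes $\Omega$. It implements $\alpha_h$ in $\pi_0\vartheta$ too.

We fix a good pair $(A,C)$ of arcs centered at $a$ and $c$, each of length less than $\pi$. The following lemma is the only place where the gap is used. It is the usual construction of dressed charges \cite{Hastings,BBDF,KSHall}, adapted to our two charts.

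\begin{lem}\label{lem:flux}
There are one-parameter groups $\eta^1$ and $\eta^2$ of automorphisms of $\AAA$ with the following properties:
\begin{itemize}
\item[(a)] $\eta^1_s\,\eta^2_s=\alpha_{r(s)}$.
\item[(b)] $\eta^1$ acts trivially on $\AAA(A)$, and $\eta^2$ acts trivially on $\AAA(C)$.
\item[(c)] $\eta^1$ is implemented in $\pi_0$, and $\eta^2$ is implemented both in $\pi_0$ and in $\pi_0\vartheta$. In each case the implementers can be chosen as a one-parameter group with $U_hV(s)U_h^\ast=V(-s)$.
\end{itemize}
\end{lem}
\begin{proof}
Let $q_x$ be the third spin component at $x$, let $Q_Y=\sum_{x\in Y}q_x$, and let $\tau$ be the dynamics. Choose a real Schwartz function $f$ with $\int f=1$ whose Fourier transform is supported in $(-\gamma,\gamma)$. Then $\bar q_x:=\int f(t)\,\tau_t(q_x)\,dt$ satisfies $\pi_0(\bar q_x)\Omega=\omega(q_x)\Omega=0$. Let $\tilde f$ be the rapidly decaying primitive of $\delta-f$. For every region $Y$, integration by parts gives the identity of derivations
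\[
\bar Q_Y:=\sum_{x\in Y}\bar q_x=Q_Y+\sum_xk_x^Y~,\qquad k_x^Y:=\int\tilde f(t)\,\tau_t\big(i[\Phi_x,Q_Y]\big)\,dt~.
\]
The term $k_x^Y=-k_x^{Y^\cc}$ vanishes unless the support of $\Phi_x$ meets both $Y$ and $Y^\cc$. By the Lieb--Robinson bound, $\bar q_x$ and $k_x^Y$ are localized near $x$ with tails that decay faster than any power, uniformly in $x$. So $\bar Q_Y$ generates a flow, which preserves $\omega$. It is implemented by a self-adjoint generator that annihilates $\Omega$, and this generator is odd under $U_h$. Consequently, every derivation which differs from some $\bar Q_Y$ by a self-adjoint $\alpha_h$-odd element of $\AAA$ generates a flow with implementers as in (c).

Take $Y=\{x_1<0\}$ and a small $\epsilon>0$. Replace $k_x^Y$ by its normalized partial trace onto the ball of radius $\epsilon|x|$ around $x$. Drop the finitely many non-zero terms for which this ball is not contained in $B$ or in $D$. Call the resulting sum $\mathsf{K}$. The errors are summable in norm. The terms of $\mathsf{K}$ are invariant under all $\alpha_{r(s)}$ and odd under $\alpha_h$.

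Let $\eta^1$ and $\eta^2$ be the flows generated by $2\pi(Q_Y+\mathsf{K})$ and $2\pi(Q_{Y^\cc}-\mathsf{K})$. Properties (a) and (b) hold by construction. Property (c) holds in $\pi_0$, because $Q_Y+\mathsf{K}$ and $Q_{Y^\cc}-\mathsf{K}$ are bounded odd perturbations of $\bar Q_Y$ and $\bar Q_{Y^\cc}$.

For $\pi_0\vartheta$ we must implement $Q_{\vartheta(Y^\cc)}-\vartheta(\mathsf{K})$ in $\pi_0$. The map $\vartheta$ translates the terms of $\mathsf{K}$ in the upper half-plane by $e_1$ and fixes the others. By translation invariance, $k^{\vartheta(Y)}_{x+e_1}=T(k^Y_x)$ for large $x_2$, and $k^{\vartheta(Y)}_x=k^Y_x$ for large $-x_2$. So this derivation is a bounded odd perturbation of $\bar Q_{\vartheta(Y^\cc)}$.
\end{proof}

\begin{theo}\label{theo:spinon}
Under Assumption \ref{assu:gap}, there is an irreducible superselection sector with half-integer spin.
\end{theo}
\begin{proof}
We first derive a formula for the spin which applies to anyons and dislocations alike. Let $\pi_1=\pi_0$, and let $\pi_2$ be either $\pi_0$ or $\pi_0\vartheta$. Let $V_1$ implement $\eta^1$ in $\pi_1$, and let $V_2$ implement $\eta^2$ in $\pi_2$, as in Lemma \ref{lem:flux}. By (b) and Haag duality, $V_1(s)\in\R_1(A^\cc)$ and $V_2(s)\in\R_2(C^\cc)$.

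An irreducible glued representation $\pi$ has normal extensions $\pi^{(1)}$ to $\R_1(A^\cc)$ and $\pi^{(2)}$ to $\R_2(C^\cc)$. The unitary $\pi^{(1)}(V_1(s))$ implements $\eta^1_s$ on $\AAA(A^\cc)$ by normality, and on $\AAA(A)$ because it commutes with $\pi(\AAA(A))$. Likewise $\pi^{(2)}(V_2(s))$ implements $\eta^2_s$. Put $y_k:=\pi^{(k)}(V_k(\frac12))$. By (a) we can take $w(g)=y_1y_2$, and by (c) we have $w(h)\,y_k\,w(h)^\ast=y_k^\ast$. Hence $\varepsilon(\pi)=y_1y_2^2y_1$. As this is a scalar, conjugation by $y_1$ yields
\begin{equation}\label{eqn:spin}
\varepsilon(\pi)=\pi^{(2)}\big(V_2(1)\big)\,\pi^{(1)}(W)~,\qquad W:=V_1(1)~.
\end{equation}
The automorphism $\eta^1_1=(\eta^2_1)^{-1}$ acts trivially on both $\AAA(A)$ and $\AAA(C)$. So $W$ commutes with $\P_1=\R_1(A)\vee\R_1(C)$.

Suppose now that every anyon type $\rho$ has $\varepsilon(\rho)=1$, and take $\pi_2=\pi_0$. Formula \eqref{eqn:spin} for the vacuum gives $V_2(1)=W^\ast$. For a general $\rho$ it then gives $\rho^{(1)}(W)=\rho^{(2)}(W)$. This operator equals $W$ in the copy $\rho^A$, as one sees in the first chart. It also equals $W$ in the copy $\rho^C$, as one sees in the second chart. So $W$ commutes with the transporter $v_\rho$ between these copies. By Theorem \ref{theo:decomposition}, $W$ commutes with all of $\N$, i.e.\
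\[
W\in\R_1(B\cup D)~.
\]

Next take $\pi_2=\pi_0\vartheta$. Let $\widetilde W\in\R_2(B\cup D)$ be the image of $W$ under the isomorphism given by $\pi_1\approx_{B\cup D}\pi_2$. For every dislocation sector $\pi$ we have $\pi^{(1)}(W)=\pi^{(2)}(\widetilde W)$, so \eqref{eqn:spin} becomes
\[
\varepsilon(\pi)=\pi^{(2)}\big(V_2(1)\,\widetilde W\big)~.
\]
Since $\pi^{(2)}$ is faithful, $V_2(1)\widetilde W=\varepsilon(\pi)\,1$. The left-hand side does not depend on $\pi$, so all dislocation sectors have the same sign $\varepsilon$.

However, a dislocation sector $\pi$ exists, and its climb $\pi'$ is again one by Lemma \ref{lem:climb}. The site removed by the climb has half-integer spin, so the factorization \eqref{eqn:wfactor} gives $\varepsilon(\pi')=-\varepsilon(\pi)$. This contradiction proves the theorem.
\end{proof}

\begin{rem}
The same computation gives $v_\rho W=\varepsilon(\rho)\,Wv_\rho$ for every anyon type $\rho$. The operator $W$ transports a flux quantum between the cones $B$ and $D$, while $v_\rho$ transports $\rho$ between $A$ and $C$. So the spinon has mutual statistics $-1$ with the flux quantum, as predicted in \cite{ZV,CZBVB}.
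\end{rem}

\end{document}
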